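\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ent}{\mathsf{Ent}}
\newcommand{\W}{\overline{\mathcal W}_2}
\newcommand{\J}{\mathsf J}
\newcommand{\ee}{\mathbf e}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\sL}{\mathsf L}
\newcommand{\sM}{\mathsf M}
\newcommand{\cc}{\mathsf c}

\title{\textbf{Global Convergence of the Mean-Field Langevin System\\ for Plain Residual Networks}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the mean-field Langevin system of Hu, Kazeykina and Ren for a plain residual network: the blocks are $\tanh$ perceptrons with all weights trained, and the input enters only at the first layer. Assume that the dimension of the hidden state exceeds the sum of the input dimension, the output dimension and the number of samples. Add to the inputs a random jitter which is arbitrarily small and vanishes with time. We prove that, for every depth, every noise level $\tau$ and every initialization with finite entropy and moments, the training error is almost surely $O(\tau^2)$ in the long run. For $\tau\le1$ the regularized cost comes within a constant factor of its global minimum. Without the jitter the statement is false. The proof shows that the entropy of stable equilibria is bounded independently of $\tau$, and that the jittered system cannot stall above the cost of the stable equilibria. The bound on the training error carries over to noisy gradient descent on finite networks.
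\end{abstract}

\paragraph*{Keywords:} Mean-Field Langevin Dynamics, Relaxed Control, Residual Networks, Global Convergence

\paragraph*{MSC:} 60H30, 49K45, 68T07

\section{Introduction}

Training a residual network with infinitely many layers is a relaxed optimal control problem. Given inputs $x^1,\dots,x^N\in\R^D$ and labels $y^1,\dots,y^N\in\R^k$, one minimizes
\begin{equation}\label{eq:V}
V(\nu):=R(\nu)+\tau\int_0^T\Ent(\nu_t|\gamma)\,dt,\qquad R(\nu):=\frac1{2N}\sum_{i=1}^N|BX^i_T-y^i|^2,
\end{equation}
where
\begin{equation}\label{eq:X}
X^i_t=x^i+\int_0^t\!\int \beta\tanh(w\cdot X^i_r+b)\,\nu_r(d\beta,dw,db)\,dr .
\end{equation}
Here $\nu_t$ is the law of the weights in layer $t$, $\gamma$ is the standard Gaussian measure and $B$ is the projection on the first $k$ coordinates. Hu, Kazeykina and Ren \cite{HKR} attached to problems of this type a system of Langevin equations, one for each layer, which describes noisy gradient descent and along which $V$ decreases. Their aim was to explain why this algorithm succeeds although $V$ is not convex. For bounded coefficients they proved convergence to the optimum when the dynamics is linear in the control, and when $\tau$ is large compared with $T$. A deep network trained with little noise belongs to neither case.

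For one hidden layer, convexity gives convergence at every noise level \cite{MMN,HRSS,NWS,Chi22}. For deep mean-field networks the available results assume strong regularization \cite{JSS,Han}, or assume that the flow converges \cite{Lu,Ding}, or reach a critical point of unknown quality \cite{Iso}, or are local. The local results require a small initial loss \cite{BPV}, or hold near the global minimizer for generic data \cite{DD}. The work \cite{Tsi} treats Langevin training of feedforward networks of fixed depth, by showing that the tangent kernel stays well conditioned. The passage from local to global convergence for deep mean-field models is listed as an open problem in \cite[Section 6.3]{Pey} and \cite[Section 10]{HL}.

There is a real obstruction. The flow \eqref{eq:X} can squeeze two samples with different labels together, after which the last layers cannot tell them apart and the first layers receive almost no gradient. We give an example in which the Langevin system started from $\gamma$ has $R>1/2$ at all times, whatever $\tau$, $T$ and $D$.

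We show that enough coordinates and an arbitrarily weak source of randomness remove the obstruction. Let $d$ be the dimension of the span of the inputs, suppose that $D>d+N+k$, and add to the inputs a small random jitter that vanishes as training proceeds. Then for all $T>0$ and $\tau>0$, almost surely,
\[
\limsup_{s\to\infty}R(\nu^s)\le C\tau^2\qquad\text{and}\qquad\lim_{s\to\infty}V(\nu^s)\le C\tau ,
\]
where $s$ is the training time and $C$ depends neither on $\tau$ nor on the initialization. Both orders are optimal. No output scaling or smallness of the initial loss is used, and the inputs only have to be distinct. A weaker rate holds when $D>d+N$, which allows the whole state to be read out.

The proof has two parts. The first is static. At an equilibrium, the states and adjoint states leave a direction of $\R^D$ unused. The first layers can write the indicator of a sample in this direction, and all later layers can read it. Nonnegativity of the second variation then prevents the backpropagated gradient from vanishing. The difficulty is that the weights of the first layers could be too concentrated to write anything at reasonable cost. We exclude this by a virial identity, which shows that the conserved Hamiltonian is at most logarithmic in the size of the equilibrium. The estimates close, and bound the entropy of all stable equilibria independently of $\tau$. The second part is dynamic. Every growing mode of the linearized system is excited by a change of the inputs, so a jitter in finitely many variables suffices to leave unstable equilibria. We need neither isolated equilibria nor convergence of the trajectory.

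Using an unused direction to exhibit negative curvature goes back to Burer and Monteiro \cite{BM}. Yun, Sra and Jadbabaie \cite{YSJ} used it for finite residual networks whose weights do not span the state space, to compare critical points with linear predictors. Conservation of the Hamiltonian is classical; see \cite{JK} for its use in residual networks. The comparison of two nearby trajectories near a saddle follows the strategy of Jin et al.\ \cite{Jin}. Hessian-guided perturbations of Wasserstein gradient flows are studied in \cite{YKS}.

Section \ref{sec:prelim} sets up the system and Section \ref{sec:main} states the results. Section \ref{sec:app} discusses finite networks, sharpness and limitations. The proofs occupy Sections \ref{sec:well}, \ref{sec:stable} and \ref{sec:avoid}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Control Problem}

Throughout, $T,\tau>0$, $1\le k\le D$, and the inputs $x=(x^1,\dots,x^N)$ are pairwise distinct. We write $a=(\beta,\theta)$ and $\theta=(w,b)$, with $\beta,w\in\R^D$ and $b\in\R$. A control is a measurable family $\nu=(\nu_t)_{t\in[0,T]}$ of laws of $a$. Put
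\[
\Lambda(\nu):=\int_0^T\Ent(\nu_t|\gamma)\,dt,\qquad G(X):=\frac1{2N\tau}\sum_i|BX^i-y^i|^2,
\]
so that $V/\tau=G(X_T)+\Lambda$. For $\zeta=(X,p)\in\R^{ND}\times\R^{ND}$ define
\[
\Psi(a,\zeta):=-\sum_{i=1}^N(\beta\cdot p^i)\tanh(w\cdot X^i+b),\qquad \J(X,p):=(-p,X).
\]
The state equation with inputs $x'$ and its adjoint equation read
\begin{equation}\label{eq:FB}
\dot\zeta_t=\J\int\nabla_\zeta\Psi(a,\zeta_t)\,\nu_t(da),\qquad X_0=x',\qquad p_T=\nabla G(X_T).
\end{equation}
This system is solved forward for $X$ and then backward for $p$. It has a unique solution $\zeta[\nu,x']$ when $m_2(\nu):=\int_0^T\!\int|a|^2d\nu_t\,dt$ is finite. The entropy inequality and Gronwall's lemma give
\begin{equation}\label{eq:apriori}
m_2\le 4\Lambda+2(2D+1)T,\qquad |X_t-x'|\le\sqrt{NTm_2},\qquad |p_t|\le e^{m_2}|p_{t'}|\quad(t,t'\in[0,T]).
\end{equation}
We write $V_{x'}$ for the cost with inputs $x'$. The symbols $V$ and $R$ always refer to the true inputs $x$.

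\subsection{The Langevin System and Its Equilibria}

Given inputs $x^s$ at training time $s$, the mean-field Langevin system is
\begin{equation}\label{eq:MFL}
d\Theta^s_t=\big(-\Theta^s_t+\nabla_a\Psi(\Theta^s_t,\zeta^s_t)\big)ds+\sqrt2\,dW_s,\qquad \nu^s_t={\rm Law}(\Theta^s_t),\qquad \zeta^s=\zeta[\nu^s,x^s].
\end{equation}
For $x^s\equiv x$, this is the system of \cite{HKR} with $\sigma^2=2\tau$ and running cost $\tau|a|^2/2$, after rescaling $s$ and the adjoint by $\tau$. Define
\[
H(\zeta):=\log\int e^{\Psi(a,\zeta)}\gamma(da),\qquad \hat\nu[\zeta]:=e^{\Psi(\cdot,\zeta)-H(\zeta)}\gamma,\qquad
I(\nu,x'):=\int_0^T\!\!\int\Big|\nabla_a\log\frac{d\nu_t}{d\hat\nu[\zeta_t]}\Big|^2d\nu_t\,dt,
\]
with $\zeta=\zeta[\nu,x']$ in the last formula. A control is an \emph{equilibrium} if $\nu_t=\hat\nu[\zeta_t]$ for all $t$, where $\zeta=\zeta[\nu,x]$.

Let $\nu$ be an equilibrium, and let $f\in L^2(\nu_t(da)dt)$ have mean zero in each layer. Put
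\[
A_t:=\int\nabla^2_\zeta\Psi(a,\zeta_t)\,d\nu_t,\qquad \cc_t:=\int\nabla_\zeta\Psi(a,\zeta_t)f_t(a)\,d\nu_t ,
\]
and denote their blocks by superscripts. Let $\xi$ solve $\dot\xi=-A^{pX}\xi-\cc^p$ with $\xi_0=0$. The second variation is
\begin{equation}\label{eq:Q}
\cQ(f):=\int_0^T\!\!\int f_t^2\,d\nu_t\,dt+\xi_T\cdot\nabla^2G\,\xi_T-\int_0^T\big(\xi_t\cdot A_t^{XX}\xi_t+2\cc^X_t\cdot\xi_t\big)dt .
\end{equation}
We call $\nu$ \emph{stable} if $\cQ\ge0$, and \emph{unstable} otherwise. For bounded $f$, $\tau\cQ(f)$ is the second derivative of $V((1+\epsilon f)\nu)$ at $\epsilon=0$. This follows by differentiating $V/\tau=\Lambda+G(X_T)-\int_0^T(p\cdot\dot X+\int\Psi\,d\nu_t)dt$ with $p$ held equal to the adjoint of the equilibrium. Thus equilibria that minimize $V$ locally are stable.

Finally we define the jitter. Let $U_1,U_2,\dots$ be independent and uniform in the unit ball of $\R^{ND}$, and let $s_n=n(n-1)/2$. For $\varepsilon>0$ set
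\begin{equation}\label{eq:jitter}
x^s:=x+\varepsilon n^{-2}U_n\qquad\text{for }s\in[s_n,s_{n+1}).
\end{equation}
We call this interval, of length $n$, the $n$-th epoch. The system \eqref{eq:MFL} is solved for each realization of $(U_n)$.

\subsection{Notation}

We use $\mathsf P,\mathsf E$ for the randomness of the jitter, and $\E$ for that of $\Theta$. We set $\W(\nu,\nu')^2:=\int_0^T\mathcal W_2(\nu_t,\nu_t')^2dt$. A control is \emph{admissible} if $\Lambda(\nu)$ and $\sup_t\int|a|^rd\nu_t$ are finite for every $r\ge1$. A set of controls is \emph{bounded} if each of these quantities is bounded on it. All derivatives of $\Psi$ grow at most polynomially in $a$, locally uniformly in $\zeta$. Positive constants $c,C$ may change from line to line.

\section{Main Results}\label{sec:main}

\subsection{Wellposedness}

Our coefficients are unbounded, so the wellposedness theory of \cite{HKR} has to be adapted.

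\begin{thm}[Gradient flow]\label{thm:well}
Let $\nu^0$ be admissible and let $s\mapsto x^s$ be piecewise constant. Then \eqref{eq:MFL} has a unique solution with $\zeta$ locally bounded. Write $I^s:=I(\nu^s,x^s)$. If the inputs equal $x'$ between times $s$ and $s'$, then
\begin{equation}\label{eq:energy}
V_{x'}(\nu^{s'})+\tau\int_s^{s'}I^rdr=V_{x'}(\nu^s),\qquad \W(\nu^s,\nu^{s'})\le\int_s^{s'}\sqrt{I^r}\,dr .
\end{equation}
If $|x^s-x|\le1$ and $\Lambda(\nu^s)\le K$ for all $s$, the trajectory lies in a bounded set determined by $K$ and $\nu^0$.
\end{thm}

\subsection{Stable Equilibria}

Recall that $d=\dim{\rm span}(x^1,\dots,x^N)$.

\begin{thm}[A priori bound]\label{thm:stable}
There is a constant $C$, depending only on $(x,y,T,D,k)$, with the following properties.
\begin{enumerate}
\item[(i)] If $D>d+N+k$, then for every $\tau>0$ every stable equilibrium satisfies $\Lambda(\nu)\le C$ and $R(\nu)\le C\tau^2$.
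\item[(ii)] If $D>d+N$ and $\tau\le1$, every stable equilibrium satisfies $V(\nu)\le C\sqrt\tau\log(2/\tau)$.
\end{enumerate}
\end{thm}

\subsection{Global Convergence}

The next result needs no condition on $D$.

\begin{thm}[Escape from unstable equilibria]\label{thm:avoid}
Let $\nu^0$ be admissible. There is $\varepsilon_*>0$, depending on the problem and on $\nu^0$, such that for every $\varepsilon\in(0,\varepsilon_*]$ the solution of \eqref{eq:MFL}, \eqref{eq:jitter} satisfies, almost surely,
\[
\lim_{s\to\infty}V(\nu^s)\le V^{\rm st}:=\sup\{V(\nu):\ \nu\text{ is a stable equilibrium}\}.
\]
\end{thm}

Together, the two theorems give our main result.

\begin{thm}[Global convergence]\label{thm:main}
There is a constant $C$, depending only on $(x,y,T,D,k)$, such that for every $\tau>0$, every admissible $\nu^0$ and every $\varepsilon\in(0,\varepsilon_*]$ the solution of \eqref{eq:MFL}, \eqref{eq:jitter} has the following properties almost surely.
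\begin{enumerate}
\item[(i)] If $D>d+N+k$, then $\displaystyle\limsup_{s\to\infty}R(\nu^s)\le C\tau^2$ and $\displaystyle\lim_{s\to\infty}V(\nu^s)\le C\tau$.
\item[(ii)] If $D>d+N$ and $\tau\le1$, then $\displaystyle\limsup_{s\to\infty}R(\nu^s)\le\lim_{s\to\infty}V(\nu^s)\le C\sqrt\tau\log(2/\tau)$.
\end{enumerate}
\end{thm}

Part (ii) includes the readout $B={\rm Id}$ with arbitrary labels as soon as $D>2N$.

\section{Application to Deep Neural Networks}\label{sec:app}

Consider the residual network with $\sL$ blocks of $\sM$ neurons each,
\[
X_{l+1}=X_l+\frac{T}{\sL\sM}\sum_{j=1}^{\sM}\beta^{l,j}\tanh(w^{l,j}\cdot X_l+b^{l,j}),\qquad 0\le l<\sL,
\]
applied to each sample. Let $p_l$ be the gradient of $G(X_\sL)$ with respect to $X_l$, as computed by backpropagation. Noisy gradient descent with weight decay and step $\delta$, where $1/\delta$ is an integer, is
\begin{equation}\label{eq:NGD}
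a^{l,j}_{i+1}=a^{l,j}_i+\delta\big(-a^{l,j}_i+\nabla_a\Psi(a^{l,j}_i,(X_l,p_{l+1}))\big)+\sqrt2\,\big(W^{l,j}_{(i+1)\delta}-W^{l,j}_{i\delta}\big).
\end{equation}
The Brownian motions are independent, the initial weights are independent with law $\gamma$, and step $i$ uses the inputs $x^{i\delta}$ of \eqref{eq:jitter}.

\begin{cor}\label{cor:finite}
In the setting of Theorem \ref{thm:main}(i) with $\nu^0\equiv\gamma$, let $\varrho>0$. There are $S,\sL_0,\delta_0$ such that, for all $\sL\ge\sL_0$, $\sM\ge1$ and $\delta\le\delta_0$, the network obtained after $S/\delta$ steps of \eqref{eq:NGD} has training error at most $2C\tau^2$ with probability at least $1-\varrho$.
\end{cor}

The number of steps thus does not grow with the size of the network. That a large depth can replace a large width in the mean-field limit was observed by Chizat \cite{Chi25}.

The jitter cannot be omitted, and the orders in Theorem \ref{thm:main}(i) cannot be improved.

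\begin{prop}\label{prop:sharp}
(i) Let $k=1$, $N=2$, $x^1=-x^2=(1,0,\dots,0)$ and $y^1=-y^2=-1$. For all $D,T,\tau$, the solution of \eqref{eq:MFL} with $x^s\equiv x$ and $\nu^0\equiv\gamma$ satisfies $R(\nu^s)>1/2$ for all $s$.

(ii) Suppose that $Bx^i\ne y^i$ for some $i$, and that $\tau\le1$. Then $\inf V\ge c\tau$, and every equilibrium with $\Lambda\le K$ has $R\ge c_K\tau^2$. The constants do not depend on $\tau$.
\end{prop}

\begin{proof}
(i) Let $O={\rm diag}(1,-1,\dots,-1)$. By uniqueness, each $\nu^s_t$ is invariant under $(\beta,w,b)\mapsto(O\beta,Ow,b)$. The flow \eqref{eq:X} therefore preserves the first axis, and the order of points on it. Hence $R\ge(BX^1_T-BX^2_T+2)^2/8>1/2$.

(ii) We have $R(\gamma)>0$, and $R(\nu)\le R(\gamma)/2$ implies $|X_T-x|\ge c$. Each unit projection of $\beta\tanh(w\cdot X+b)$ is centered and $1$-subgaussian under $\gamma$, so the entropy inequality gives $|\dot X^i_t|^2\le2\Ent(\nu_t|\gamma)$. Thus either $R\ge R(\gamma)/2$ or $\Lambda\ge c$. At an equilibrium $|\dot X^i_t|\le\sqrt N|p_t|$, see \eqref{eq:gibbs} below. If $R\le R(\gamma)/2$, then \eqref{eq:apriori} gives $c_K\le|p_T|=\sqrt{2R/N}/\tau$.
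\end{proof}

The example in (i) satisfies the hypothesis of Theorem \ref{thm:main}(i) when $D\ge5$. By (ii), the limit in that theorem obeys $\lim_sV(\nu^s)\le C\inf V$ for $\tau\le1$, whenever the labels are not already fitted by the identity.

We do not prove that the limit is the exact minimum of $V$. The sample is finite, the constant $C$ depends on it, and the proof gives no rate in $s$. The noiseless flow is not covered.

\section{Wellposedness of the System}\label{sec:well}

\subsection{A Single Layer}

For a bounded measurable path $(\zeta^s)$ in $\R^{2ND}$, consider
\begin{equation}\label{eq:SDE}
d\Theta^s=\big(-\Theta^s+\nabla_a\Psi(\Theta^s,\zeta^s)\big)ds+\sqrt2\,dW_s .
\end{equation}
The drift is locally Lipschitz with linear growth, so there is a unique global solution.

\begin{lem}\label{lem:single}
Let $\Theta,\tilde\Theta$ solve \eqref{eq:SDE} for paths $\zeta,\tilde\zeta$ bounded by $K$, with the same initial law, which has all moments.
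\begin{enumerate}
\item[(i)] For $r\ge1$, $\sup_s\|\Theta^s\|_{L^r}\le C_{K,r}(1+\|\Theta^0\|_{L^r})$.
\item[(ii)] If $f$ has polynomial growth, then $|\E f(\Theta^s)-\E f(\tilde\Theta^s)|\le C\big(\int_0^s|\zeta^r-\tilde\zeta^r|^2dr\big)^{1/2}$. The constant depends only on $K$, the growth of $f$ and the initial moments.
\item[(iii)] The measures $\hat\nu[\zeta]$, $|\zeta|\le K$, satisfy a log-Sobolev inequality with a common constant.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $|\nabla_\beta\Psi|\le C$ and $|\nabla_\theta\Psi|\le C|\beta|$. Apply variation of constants first to $\beta$ and then to $\theta$.

(ii) Neither equation explodes. By Girsanov's theorem, the law of $\Theta$ on $[0,s]$ has density $\cE=\exp(M-\frac12\langle M\rangle)$ with respect to that of $\tilde\Theta$, where
\[
M=\frac1{\sqrt2}\int_0^s\big(\nabla_a\Psi(\tilde\Theta^r,\zeta^r)-\nabla_a\Psi(\tilde\Theta^r,\tilde\zeta^r)\big)\cdot dW_r .
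\]
By (i),
\begin{equation}\label{eq:hell}
\E(\sqrt\cE-1)^2=2\E(1-\sqrt\cE)\le-\E\log\cE=\tfrac12\E\langle M\rangle\le C\int_0^s|\zeta^r-\tilde\zeta^r|^2dr .
\end{equation}
Apply Cauchy--Schwarz to $\E[f(\tilde\Theta^s)(\sqrt\cE+1)(\sqrt\cE-1)]$ and use (i) for both processes.

(iii) Put $g(\theta):=\sum_ip^i\tanh(w\cdot X^i+b)$, so that $\Psi=-\beta\cdot g$. Under $\hat\nu[\zeta]$,
\begin{equation}\label{eq:gibbs}
\theta\text{ has law }\mu:=e^{|g|^2/2-H(\zeta)}\gamma,\qquad\text{and given }\theta,\ \beta\text{ has law }\mathcal N(-g(\theta),{\rm Id}).
\end{equation}
Thus $\hat\nu[\zeta]$ is the image of $\gamma\otimes\mu$ under the Lipschitz map $(\beta,\theta)\mapsto(\beta-g(\theta),\theta)$, and $\mu$ is a bounded perturbation of $\gamma$. The log-Sobolev inequality is stable under both operations \cite[Chapter 5]{BGL}.
\end{proof}

\subsection{Gradient Flow}

\noindent\textbf{Proof of Theorem \ref{thm:well}.} It suffices to treat constant inputs $x'$.

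\emph{Step 1.} By \eqref{eq:apriori}, there is $K$ bounding $\zeta[\nu,x']$ whenever $m_2(\nu)\le m_2(\nu^0)+1$. Given $\zeta\in C([0,S]\times[0,T])$ bounded by $K$, solve \eqref{eq:SDE} in each layer, and map $\zeta$ to $(\zeta[\nu^s,x'])_{s\le S}$. For small $S$, It\^o's formula gives $m_2(\nu^s)\le m_2(\nu^0)+1$, so the image is bounded by $K$. Use Lemma \ref{lem:single}(ii) with $f=\nabla_\zeta\Psi$, and Gronwall's lemma first for $X$ and then for $p$. This shows that the map is $C\sqrt S$-Lipschitz in the uniform norm. Local existence and uniqueness follow, on an interval that depends only on the moments of $\nu^0$.

\emph{Step 2.} We use the following standard fact. The law of a diffusion with diffusion coefficient $\sqrt2\,{\rm Id}$, drift of linear growth, and finite initial entropy and second moment has Fisher information locally integrable in time \cite[Section 7.4]{BKRS}. It then solves a continuity equation with square integrable velocity. The norm of the velocity bounds its $\mathcal W_2$-speed, and the entropy obeys the chain rule \cite[Theorem 8.3.1, Sections 10.1 and 10.4]{AGS}.

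Here the velocity in layer $t$ is $v=\nabla_a\Psi-\nabla_a\log(d\nu^s_t/d\gamma)$, and $I^s=\int_0^T\!\int|v|^2d\nu^s_t\,dt$. This gives the second part of \eqref{eq:energy}, and
\[
\frac d{ds}\Lambda(\nu^s)=\int_0^T\!\!\int(\nabla_a\Psi-v)\cdot v\,d\nu^s_t\,dt .
\]
The integration over $t$ is justified by Young's inequality, since $\nabla_a\Psi$ is bounded in $L^2(\nu^s_t)$. By It\^o's formula $X^s_t$ is differentiable in $s$, and \eqref{eq:FB} gives $\frac d{dt}(p^s_t\cdot\partial_sX^s_t)=-\int\nabla_a\Psi\cdot v\,d\nu^s_t$. Hence $\frac d{ds}G(X^s_T)=-\int_0^T\!\int\nabla_a\Psi\cdot v\,d\nu^s_t\,dt$. Adding the two derivatives proves \eqref{eq:energy}.

\emph{Step 3.} A bound on $\Lambda$ bounds $\zeta$ by \eqref{eq:apriori}, and then bounds all moments by Lemma \ref{lem:single}(i). This proves the last assertion. Since \eqref{eq:energy} bounds $\Lambda$, Step 1 can be iterated indefinitely. \qed

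\subsection{Compactness}

For controls in a bounded set and inputs in a bounded set, $\zeta[\nu,x']$ is uniformly bounded and uniformly Lipschitz in $t$. Coupling the layers optimally and applying Gronwall's lemma gives
\begin{equation}\label{eq:lip}
\|\zeta[\nu,x']-\zeta[\nu',x'']\|_\infty\le C\big(\W(\nu,\nu')+|x'-x''|\big).
\end{equation}

\begin{lem}\label{lem:compact}
Let $(\nu_j)$ be a bounded sequence of controls, with $x_j\to x$ and $I(\nu_j,x_j)\to0$. Along a subsequence, $\nu_j$ converges in $\W$ to an equilibrium $\nu^*$, and $R(\nu_j)\to R(\nu^*)$, $V(\nu_j)\to V(\nu^*)$.
\end{lem}

\begin{proof}
By Arzel\`a--Ascoli we may assume that $\zeta_j=\zeta[\nu_j,x_j]$ converges uniformly to some $\zeta^*$. Lemma \ref{lem:single}(iii) gives $\int_0^T\Ent(\nu_{j,t}|\hat\nu[\zeta_{j,t}])dt\to0$. By the transport inequality of \cite{OV}, $\nu_j$ converges in $\W$ to $\nu^*_t:=\hat\nu[\zeta^*_t]$. By \eqref{eq:lip}, $\zeta^*=\zeta[\nu^*,x]$ and the risks converge. The entropies converge because $\Ent(\pi|\gamma)=\Ent(\pi|\hat\nu[\zeta])+\int\Psi(\cdot,\zeta)\,d\pi-H(\zeta)$.
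\end{proof}

\section{Proofs for the Stable Equilibria}\label{sec:stable}

In this section constants depend only on $(x,y,T,D,k)$. In addition to $g$ and $\mu$ from \eqref{eq:gibbs}, we use
\[
u_i:=w\cdot X^i+b,\qquad q_i:=-(\beta\cdot p^i)\tanh'(u_i),
\]
so that $\nabla_{X^i}\Psi=q_iw$, $\nabla_w\Psi=\sum_iq_iX^i$ and $\partial_b\Psi=\sum_iq_i$.

Fix an equilibrium $\nu$. Equation \eqref{eq:FB} becomes $\dot\zeta=\J\nabla H(\zeta)$, so $\ell:=H(\zeta_t)\ge0$ does not depend on $t$. By \eqref{eq:gibbs},
\begin{equation}\label{eq:ents}
\Ent(\nu_t|\gamma)=\int|g|^2d\mu_t-\ell,\qquad \Ent(\mu_t|\gamma)=\frac12\int|g|^2d\mu_t-\ell .
\end{equation}
In particular $\ell\le\Ent(\nu_t|\gamma)$, so $T\ell\le\Lambda$. We shall estimate in terms of each other the quantities $\ell$,
\[
\Pi:=2+\Lambda+\sup_t|p_t|\qquad\text{and}\qquad\Gamma:=\int_0^T\!\!\int\sum_iq_i^2\,d\nu_t\,dt .
\]

\subsection{The First Layers}

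Let $\mathcal U$ be a small closed ball around $x$ in $\R^{ND}$, on which the $N$ points remain uniformly separated. Define the $N\times N$ matrix $K(\zeta)_{ij}:=\int\tanh u_i\tanh u_j\,d\mu$. The obvious lower bound for it is of order $e^{-C|p|^2}$, which would not suffice.

\begin{lem}\label{lem:kernel}
If $X\in\mathcal U$, then $K(X,p)\ge e^{-C(1+|p|)}\,{\rm Id}$.
\end{lem}

\begin{proof}
Let $M=1+|p|$ and $\rho=M^{-2}$. We have $|g|+|\nabla g|\le CM$ and $\mu\le e^{CM^2}\gamma$. So $\mu$ gives mass at least $1/2$ to a ball $\{|\theta|\le CM\}$, and its Lebesgue density is at least $cM^{-D-1}$ at some point $(w_0,b_0)$ of that ball. Near this point the logarithm of the density is $CM^2$-Lipschitz. Hence the density is at least $cM^{-D-1}$ on
\[
\{|w-w_0|\le\rho\}\times[b_0,b_0+(N+1)\rho].
\]
For at least half of these $w$, in volume, $|w\cdot(X^i-X^j)|\ge c\rho$ for all $i\ne j$. Fix such a $w$ and $b\in[b_0,b_0+\rho]$. Put $r_0=0$, $r_i=e^{2w\cdot X^i}$ for $1\le i\le N$, and $z_l=e^{2(b+l\rho)}$ for $0\le l\le N$. By Cauchy's determinant formula,
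\[
\Big|\det\Big(\frac1{1+z_lr_i}\Big)_{0\le l,i\le N}\Big|=\frac{\prod_{i<j}|r_i-r_j|\prod_{l<l'}|z_l-z_{l'}|}{\prod_{l,i}(1+z_lr_i)}\ge e^{-CM}.
\]
The entries lie in $(0,1]$, so the inverse of this matrix has norm at most $e^{CM}$. For a unit vector $\alpha\in\R^N$, the function $\psi:=\sum_i\alpha_i\tanh u_i$ satisfies
\[
\psi(w,b+l\rho)=\frac{\sum_i\alpha_i}{1+z_lr_0}-\sum_{i=1}^N\frac{2\alpha_i}{1+z_lr_i}.
\]
Therefore $\sum_l\psi(w,b+l\rho)^2\ge e^{-CM}$. Integrating over $w$ and $b$ gives $\int\psi^2d\mu\ge cM^{-D-1}\rho^{D+1}e^{-CM}$.
\end{proof}

\begin{lem}\label{lem:first}
There is $h=c/(1+\sqrt\ell)\le T$ such that, for $t\le h$,
\[
|p_t|\le C\sqrt\ell\qquad\text{and}\qquad K(\zeta_t)\ge e^{-C(1+\sqrt\ell)}\,{\rm Id}.
\]
\end{lem}

\begin{proof}
As long as $X_t\in\mathcal U$, Jensen's inequality and Lemma \ref{lem:kernel} with $p=0$ give $\ell\ge\frac12\int|g|^2d\gamma\ge c|p_t|^2$. Then $|\dot X^i_t|\le\int|g|\,d\mu_t\le C\sqrt\ell$, so $X_t$ stays in $\mathcal U$ up to time $h$. Apply Lemma \ref{lem:kernel} again.
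\end{proof}

\subsection{A Virial Identity}

The next lemma does not use stability.

\begin{lem}\label{lem:virial}
Every equilibrium satisfies $\ell\le C\log\Pi$ and $\Lambda\le C(1+\sqrt\Gamma)\log\Pi$.
\end{lem}

\begin{proof}
\emph{Step 1.} Put $m_t:=\int|w|^2d\mu_t$. Gaussian integration by parts gives
\[
X_t\cdot\nabla_XH=\int w\cdot\nabla_w\Psi\,d\nu_t=m_t-D,\qquad \int b\,\partial_b\Psi\,d\nu_t=\int b^2d\nu_t-1\ge-1 .
\]
Also $p_t\cdot\nabla_pH=\int\Psi\,d\nu_t=\int|g|^2d\mu_t$. Integrating $\frac d{dt}(p\cdot X)=X\cdot\nabla_XH-p\cdot\nabla_pH$ yields
\begin{equation}\label{eq:virial}
\int_0^T\Big(\int|g|^2d\mu_t-m_t+D\Big)dt=p_0\cdot x-p_T\cdot X_T=:\mathcal B .
\end{equation}
The entropy inequality with the test function $(1-D/m_t)|w|^2/2$ gives $2\Ent(\mu_t|\gamma)\ge m_t-D-D\log(m_t/D)$. Insert this in the second formula of \eqref{eq:ents} and integrate in $t$. By \eqref{eq:virial}, Jensen's inequality and \eqref{eq:apriori},
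\begin{equation}\label{eq:ell}
2T\ell\le\mathcal B+D\int_0^T\log(m_t/D)\,dt\le\mathcal B+C\log\Pi .
\end{equation}

\emph{Step 2.} We claim that $\mathcal B\le C(\sqrt\ell+\sqrt{\log\Pi})$. Lemma \ref{lem:first} bounds $p_0\cdot x$. With $o^i:=BX^i_T$ we have $p_T\cdot X_T=(N\tau)^{-1}\sum_i(o^i-y^i)\cdot o^i$. This is nonnegative if $\sum_i|o^i|^2\ge\sum_i|y^i|^2$, so we may assume that $|o^i|\le C$.

At $t=T$ the function $g$ is $C\Pi^2$-Lipschitz. Let $|\theta_0|\le N+1$, and restrict the integral $e^\ell=\int e^{|g|^2/2}d\gamma$ to the ball of radius $c\Pi^{-2}$ around $\theta_0$, where $|g|\ge|g(\theta_0)|-1$. We obtain
\begin{equation}\label{eq:supg}
\sup_{|\theta|\le N+1}|g(\theta)|\le C(\sqrt\ell+\sqrt{\log\Pi}).
\end{equation}

Fix a coordinate $j\le k$. There are coefficients $|\alpha_l|\le C$ such that
\begin{equation}\label{eq:interp}
o^i_j=\alpha_0\tanh1+\sum_{l=1}^N\alpha_l\tanh(o^i_j+l)\qquad\text{for all }i .
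\end{equation}
Indeed, let $Q(r):=\prod_{l=1}^N(1+e^{2l}r)$, and interpolate $\frac12Q(r)\log r$ at the distinct points among $r=e^{2o^i_j}$ by a polynomial $P$ of degree less than $N$. These points lie in a fixed compact subset of $(0,\infty)$. Newton's divided differences are bounded by derivatives, so the coefficients of $P$ are bounded however close the points are. Expanding $P/Q$ in partial fractions, and using $2/(1+e^{2l}e^{2o})=1-\tanh(o+l)$, gives \eqref{eq:interp}.

By \eqref{eq:interp}, $\sum_ip^i_{T,j}X^i_{T,j}$ is a combination with bounded coefficients of values of $g_j$ at points with $|\theta|\le N+1$. Since $p^i_{T,j}=0$ for $j>k$, the claim follows from \eqref{eq:supg}. With \eqref{eq:ell} it gives $\ell\le C\log\Pi$, and then $\mathcal B\le C\log\Pi$.

\emph{Step 3.} By \eqref{eq:ents}, \eqref{eq:virial} and the two integrations by parts of Step 1,
\[
\Lambda\le\mathcal B+\int_0^T(m_t-D)\,dt\le\mathcal B+T+\int_0^T\!\!\int\sum_iq_iu_i\,d\nu_t\,dt .
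\]
We have $|u|\tanh'(u)\le4e^{-|u|}$. Distinguishing whether $|u_i|\le2\log\Pi$ or not,
\[
|q_iu_i|\le2|q_i|\log\Pi+4\Pi^{-2}|\beta||p^i| .
\]
The first term contributes at most $C\sqrt\Gamma\log\Pi$. By \eqref{eq:apriori}, the second contributes at most $C$.
\end{proof}

\subsection{Second Variation in an Unused Direction}

\begin{lem}\label{lem:spare}
Let $\ee\in\R^D$ be a unit vector orthogonal to all $x^i$ and all $p^i_0$. If $\nu$ is stable, then
\[
\Gamma\le e^{C(1+\sqrt\ell)}+C|B\ee|^2/\tau .
\]
\end{lem}

\begin{proof}
The function $H$ is smooth and invariant under the simultaneous action of an orthogonal map on all $X^i$ and $p^i$. The reflection that reverses $\ee$ fixes $\zeta_0$, so it fixes $\zeta_t$ for all $t$. Hence $\Psi(\cdot,\zeta_t)$ does not depend on $\beta_\ee:=\beta\cdot\ee$ or $w_\ee:=w\cdot\ee$. Under $\nu_t$ these two variables are independent standard Gaussians, independent of the other coordinates of $a$, and in particular of $u$ and $q$.

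Fix a sample $j$. With $h$ from Lemma \ref{lem:first}, set $\chi_t:=\min(t/h,1)$ and
\[
\alpha_t:=\frac{\mathbf 1_{t\le h}}h\sum_i\big(K(\zeta_t)^{-1}\big)_{ji}\tanh u_i,\qquad f_t:=\beta_\ee\,\alpha_t+\chi_t\,w_\ee\,q_j .
\]
The first term writes in the direction $\ee$ and the second reads from it. The equation for $\xi$ in \eqref{eq:Q} is
\[
\dot\xi^i=\int\beta\tanh'(u_i)(w\cdot\xi^i)\,d\nu_t+\int\beta\tanh(u_i)f_t\,d\nu_t .
\]
The first integral vanishes when $\xi^i$ is parallel to $\ee$. The second equals $\ee\int\alpha_t\tanh u_i\,d\nu_t=\delta_{ij}\dot\chi_t\,\ee$. So $\xi^i_t=\delta_{ij}\chi_t\,\ee$. Using $\tanh''=-2\tanh\tanh'$, we find
\[
\int f_t^2d\nu_t=\int(\alpha_t^2+\chi_t^2q_j^2)\,d\nu_t,\quad
\cc^X_t\cdot\xi_t=\chi_t^2\!\int q_j^2\,d\nu_t,\quad
\xi_t\cdot A^{XX}_t\xi_t=-2\chi_t^2\!\int q_j\tanh u_j\,d\nu_t .
\]
Stability therefore gives
\[
0\le\cQ(f)=\frac1{h^2}\int_0^h\big(K(\zeta_t)^{-1}\big)_{jj}\,dt+\frac{|B\ee|^2}{N\tau}-\int_0^T\chi_t^2\int\big(q_j^2-2q_j\tanh u_j\big)d\nu_t\,dt .
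\]
Since $q^2-2|q|\ge q^2/2-2$, Lemma \ref{lem:first} yields the required bound for $\int_h^T\!\int q_j^2\,d\nu_t\,dt$. For $t\le h$ we have directly $\int q_j^2d\nu_t\le|p_t|^2\int|\beta|^2d\nu_t\le C(1+\ell)^2$. Sum over $j$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:stable}.} If $D>d+N$, there is a vector $\ee$ as in Lemma \ref{lem:spare}. If $D>d+N+k$, we may choose it with $B\ee=0$. By Lemmas \ref{lem:virial} and \ref{lem:spare},
\begin{equation}\label{eq:Gamma}
\Gamma\le e^{C\sqrt{\log\Pi}}+C|B\ee|^2/\tau\le C\Pi+C|B\ee|^2/\tau .
\end{equation}
The adjoint equation is $\dot p^i=\int q_iw\,d\nu_t$. By Cauchy--Schwarz, \eqref{eq:apriori} and Lemmas \ref{lem:first} and \ref{lem:virial},
\begin{equation}\label{eq:p}
\sup_t|p_t|\le|p_0|+C\sqrt{\Gamma(1+\Lambda)}\le C(1+\Gamma)^{3/4}\sqrt{\log\Pi}.
\end{equation}
Adding the bound on $\Lambda$ from Lemma \ref{lem:virial} and using \eqref{eq:Gamma}, we obtain
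\[
\Pi\le C\Big(\Pi^{3/4}+\big(|B\ee|^2/\tau\big)^{3/4}\Big)\log\Pi .
\]
Recall that $R=N\tau^2|p_T|^2/2$. If $B\ee=0$, then $\Pi\le C$, which proves (i). If $\tau\le1$, then in any case $\Pi\le C/\tau$, so $\Gamma\le C/\tau$. Lemma \ref{lem:virial} and \eqref{eq:p} then give $\Lambda\le C\tau^{-1/2}\log(2/\tau)$ and $|p_T|^2\le C\tau^{-3/2}\log(2/\tau)$. This proves (ii). \qed

\section{Proofs for the Global Convergence}\label{sec:avoid}

In this section constants may depend on $\tau$ and on the bounded set of controls under consideration.

\subsection{Linear Response of a Layer}

Fix $\zeta^*\in\R^{2ND}$, and let $\pi^*=\hat\nu[\zeta^*]$ and $F=\nabla_\zeta\Psi(\cdot,\zeta^*)$. Let $(P_s)$ be the semigroup of \eqref{eq:SDE} for the constant path $\zeta^*$. It is self-adjoint in $L^2(\pi^*)$, with Dirichlet form $\int|\nabla f|^2d\pi^*$, and it has a spectral gap $\vartheta_0>0$ by Lemma \ref{lem:single}(iii). Define the symmetric matrix $\kappa(s)_{ij}:=\int\nabla P_sF_i\cdot\nabla F_j\,d\pi^*$. By the spectral theorem, $\kappa$ and its Laplace transform are
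\[
\kappa(s)=\int_{[\vartheta_0,\infty)}\vartheta e^{-\vartheta s}\,\mathfrak m(d\vartheta),\qquad \hat\kappa(z)=\int_{[\vartheta_0,\infty)}\frac{\vartheta}{\vartheta+z}\,\mathfrak m(d\vartheta).
\]
Here $\mathfrak m$ takes positive semidefinite values, its total mass is ${\rm Cov}_{\pi^*}(F)$, and $\int\vartheta\,{\rm tr}\,\mathfrak m(d\vartheta)=\int|\nabla F|^2d\pi^*$. Consequently, uniformly for bounded $\zeta^*$:
\begin{itemize}
\item $\kappa$ is bounded and integrable;
\item $\hat\kappa$ is holomorphic in ${\rm Re}\,z>0$, with $|\hat\kappa(z)|\le C/(1+|z|)$;
\item on $[0,\infty)$, $\hat\kappa$ is Lipschitz and positive semidefinite, and $\hat\kappa(0)={\rm Cov}_{\pi^*}(F)$.
\end{itemize}

\begin{lem}\label{lem:response}
Let $(L_j)$ be bounded. Let $\Theta_j,\tilde\Theta_j$ solve \eqref{eq:SDE} on $[0,L_j]$ for paths $\zeta_j,\tilde\zeta_j$ that converge uniformly to $\zeta^*$. Suppose that their common initial laws converge weakly to $\pi^*$, with bounded moments of all orders. Put $F_j=\nabla_\zeta\Psi(\cdot,\tilde\zeta_j^{L_j})$ and $\delta_j=\|\zeta_j-\tilde\zeta_j\|_{L^2(0,L_j)}$. Then
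\[
\E F_j(\Theta_j^{L_j})-\E F_j(\tilde\Theta_j^{L_j})=\int_0^{L_j}\kappa(L_j-r)(\zeta^r_j-\tilde\zeta^r_j)\,dr+o(\delta_j).
\]
\end{lem}

\begin{proof}
Realize $\tilde\Theta_j$ and a stationary solution $\Theta_*$ for the path $\zeta^*$ with the same Brownian motion, and with almost surely convergent initial values. The noise is additive, so $\tilde\Theta_j-\Theta_*\to0$ uniformly, almost surely. By Lemma \ref{lem:single}(i), the convergence also holds in every $L^r$, uniformly in time.

Let $M_j,\cE_j$ be as in the proof of Lemma \ref{lem:single}(ii), and put
\[
M^*_j:=\frac1{\sqrt2}\int_0^{L_j}\nabla_a\big(F\cdot(\zeta^r_j-\tilde\zeta^r_j)\big)(\Theta^r_*)\cdot dW_r .
\]
It\^o's isometry gives $\|M_j-M^*_j\|_{L^2}=o(\delta_j)$, $\|M^*_j\|_{L^2}=O(\delta_j)$ and $\E\langle M_j\rangle=O(\delta_j^2)$. Hence $Y_j:=\delta_j^{-1}\big(2(\sqrt{\cE_j}-1)-M^*_j\big)$ tends to $0$ in probability. It is bounded in $L^2$ by \eqref{eq:hell}, so it tends to $0$ in $L^{3/2}$.

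Write $\tilde F_j:=F_j(\tilde\Theta_j^{L_j})$ and $F^*_j:=F(\Theta_*^{L_j})$. Then $\tilde F_j-F_j^*\to0$ in $L^2$, and
\[
\E\big[|\tilde F_j|^2(\sqrt{\cE_j}-1)^2\big]\le\|\sqrt{\cE_j}-1\|_{L^2}\,\E\big[|\tilde F_j|^4(\cE_j+1)\big]^{1/2}\to0 .
\]
It follows that
\[
\E[\tilde F_j(\cE_j-1)]=\E\big[\tfrac12\tilde F_j(\sqrt{\cE_j}+1)\,(M^*_j+\delta_jY_j)\big]=\E[F^*_jM^*_j]+o(\delta_j).
\]
Finally $F^*_j=P_{L_j}F(\Theta^0_*)+\sqrt2\int_0^{L_j}\nabla P_{L_j-r}F(\Theta^r_*)\,dW_r$, so $\E[F_j^*M_j^*]$ is the stated integral.
\end{proof}

\subsection{Unstable Equilibria Are Excited by the Inputs}

Fix an unstable equilibrium $\nu^*$, with path $\zeta^*$, matrices $A_t$, and kernels $\kappa_t$ associated with $\zeta^*_t$. Write $(\kappa*\eta)^s_t=\int_0^s\kappa_t(s-r)\eta^r_t\,dr$. The linearized system, with input variation $\chi$ and error $\rho$, is
\begin{equation}\label{eq:lin}
\partial_t\eta^s_t=\J\big(A_t\eta^s_t+(\kappa*\eta)^s_t+\rho^s_t\big),\qquad \eta^{s,X}_0=\chi^s,\qquad \eta^{s,p}_T=\nabla^2G\,\eta^{s,X}_T .
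\end{equation}
Let $\|\cdot\|_\omega$ be the norm of $L^2(\R_+,e^{-2\omega s}ds)$, with values in $H^1(0,T)$ for $\eta$, in $L^2(0,T)$ for $\rho$, and in $\R^{ND}$ for $\chi$.

\begin{lem}\label{lem:linear}
There are $0<\omega<\lambda$ and a nonzero $\mathbf v\in\R^{ND}$ such that every solution of \eqref{eq:lin} with finite norms satisfies
\[
\|\eta\|_\omega\le C(\|\chi\|_\omega+\|\rho\|_\omega),\qquad \Big|\mathbf v\cdot\int_0^\infty e^{-\lambda s}\chi^s\,ds\Big|\le C\|\rho\|_\omega .
\]
\end{lem}

\begin{proof}
\emph{Step 1.} Call \emph{homogeneous} the boundary conditions of \eqref{eq:lin} with $\chi=0$. Let $\mathsf A_t$ be symmetric, and suppose that $\dot\eta=\J(\mathsf A\eta+\cc)$ and $\dot\psi=\J(\mathsf A\psi+\cc')$. Suppose that both satisfy the terminal condition and that $\psi^X_0=0$. Differentiating $\eta^p\cdot\psi^X-\eta^X\cdot\psi^p$ gives
\begin{equation}\label{eq:green}
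\int_0^T(\cc\cdot\psi-\cc'\cdot\eta)\,dt=\eta^X_0\cdot\psi^p_0 .
\end{equation}
Since $A^{pp}=0$, the equation $\dot\eta=\J(A\eta+\cc)$ is triangular. It has a unique solution $\eta=\cS\cc$ with homogeneous boundary conditions. The operator $\cS$ maps $L^2(0,T)$ to $H^1(0,T)$, so it is compact on $L^2(0,T)$, and it is self-adjoint by \eqref{eq:green}.

For $\cc$ as in \eqref{eq:Q} we have $\eta^X=\xi$ and $\frac d{dt}(\eta^p\cdot\xi)=\xi\cdot A^{XX}\xi+\cc^X\cdot\xi-\cc^p\cdot\eta^p$. Integrating this identity gives $\cQ(f)=\|f\|^2-\langle\cc,\cS\cc\rangle$.

\emph{Step 2.} Take $f$ with $\cQ(f)<0$. As $\cc_t$ is the covariance of $\nabla_\zeta\Psi$ and $f_t$, we can write $\cc_t=\hat\kappa_t(0)^{1/2}\phi_t$ with $|\phi_t|\le\|f_t\|_{L^2(\nu_t^*)}$. So the largest eigenvalue of the compact self-adjoint operator $\hat\kappa(z)^{1/2}\cS\hat\kappa(z)^{1/2}$ exceeds $1$ at $z=0$. This operator is norm continuous in $z\in[0,\infty)$ and tends to $0$ as $z\to\infty$. It therefore has the eigenvalue $1$ at some $z=\lambda>0$. Applying $\cS\hat\kappa(\lambda)^{1/2}$ to an eigenvector gives a nonzero solution of
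\[
\dot\psi=\J\big(A+\hat\kappa(\lambda)\big)\psi
\]
with homogeneous boundary conditions. Put $\mathbf v:=\psi^p_0$. Since $\psi^X_0=0$, uniqueness for the initial value problem shows that $\mathbf v\ne0$.

\emph{Step 3.} For solutions of $\dot\eta=\J(A+\hat\kappa(z))\eta$ with $\eta^X_0=0$, let $\Delta(z)$ be the determinant of the map $\eta^p_0\mapsto\eta^p_T-\nabla^2G\,\eta^X_T$. It is holomorphic in ${\rm Re}\,z>0$. As $|z|\to\infty$ it tends to the determinant of the triangular problem, which is nonzero. So $\Delta$ has finitely many zeros in ${\rm Re}\,z\ge\lambda/2$. Choose $\omega\in(\lambda/2,\lambda)$ so that none lies on the line ${\rm Re}\,z=\omega$. Then $|\Delta|$ is bounded below on that line.

The Laplace transform of \eqref{eq:lin} in $s$ is $\partial_t\hat\eta=\J((A+\hat\kappa(z))\hat\eta+\hat\rho)$ with $\hat\eta^X_0=\hat\chi$. Its coefficients are uniformly bounded. Shooting therefore gives $\|\hat\eta(z)\|_{H^1}\le C(|\hat\chi(z)|+\|\hat\rho(z)\|_{L^2})$ on the line, and Plancherel's theorem gives the first estimate. At $z=\lambda$, \eqref{eq:green} gives $\mathbf v\cdot\hat\chi(\lambda)=\int_0^T\hat\rho(\lambda)\cdot\psi\,dt$. Since $\lambda>\omega$, the second estimate follows by Cauchy--Schwarz.
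\end{proof}

\begin{lem}\label{lem:escape}
Let $S_j\to\infty$. Let $\nu_j,\tilde\nu_j$ solve \eqref{eq:MFL} on $[0,S_j]$ from the same initial control, with constant inputs $x_j,\tilde x_j\to x$. Suppose that all these trajectories lie in one bounded set, and that
\[
\sup_{s\le S_j}\big(\W(\nu^s_j,\nu^*)+\W(\tilde\nu^s_j,\nu^*)\big)\to0 .
\]
Then $|\mathbf v\cdot(x_j-\tilde x_j)|\le o(|x_j-\tilde x_j|)+CS_je^{-\omega S_j}$.
\end{lem}

\begin{proof}
We omit the index $j$ on the trajectories. By \eqref{eq:lip}, $\zeta$ and $\tilde\zeta$ converge to $\zeta^*$ uniformly in $(s,t)$. Put $\eta^s=\zeta^s-\tilde\zeta^s$ and $\chi^s=x_j-\tilde x_j$ for $s\le S_j$, and set both to zero for $s>S_j$. Define $\rho$ by \eqref{eq:lin}. The terminal condition holds because $\nabla G$ is affine. We claim that
\begin{equation}\label{eq:rho}
\|\rho\|_\omega\le o(1)\|\eta\|_\omega+CS_je^{-\omega S_j}.
\end{equation}

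For $s>S_j$ we have $|\rho|=|\kappa*\eta|\le CS_j$, which accounts for the last term. For $s\le S_j$, put $\tilde F=\nabla_\zeta\Psi(\cdot,\tilde\zeta^s_t)$. Then $\rho=\rho_1+\rho_2$, where
\[
\rho_1=\int\big(\nabla_\zeta\Psi(\cdot,\zeta^s_t)-\tilde F\big)d\nu^s_t-A_t\eta^s_t,\qquad
\rho_2=\int\tilde F\,d(\nu^s_t-\tilde\nu^s_t)-(\kappa*\eta)^s_t .
\]
The mean value theorem gives $|\rho_1|\le C\big(o(1)+\mathcal W_2(\nu^s_t,\nu^*_t)\big)|\eta^s_t|$. So $\|\rho_1^s\|_{L^2}\le o(1)\|\eta^s\|_\infty$, uniformly in $s$.

To treat $\rho_2$, fix $L>0$ and put $s'=(s-L)_+$. Let $\bar\nu^s_t$ be the law at time $s$ of the solution of \eqref{eq:SDE} which starts from $\nu^0_t$ and is driven by $\tilde\zeta_t$ on $[0,s']$ and by $\zeta_t$ afterwards. By Lemma \ref{lem:single}(ii), and since $\kappa_t$ is bounded in $L^2(\R_+)$,
\[
\Big|\int\tilde F\,d(\nu^s_t-\bar\nu^s_t)\Big|+\Big|\int_0^{s'}\kappa_t(s-r)\eta^r_t\,dr\Big|\le C\Big(\int_0^{s'}\|\eta^r\|_\infty^2dr\Big)^{1/2},
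\]
with $C$ independent of $L$. The same two facts give
\[
\Big|\int\tilde F\,d(\bar\nu^s_t-\tilde\nu^s_t)-\int_{s'}^s\kappa_t(s-r)\eta^r_t\,dr\Big|=\epsilon_j(s,t)\Big(\int_{s'}^s|\eta^r_t|^2dr\Big)^{1/2}
\]
with $0\le\epsilon_j\le C$, where we take $\epsilon_j=0$ if the last integral vanishes.

Moreover $\sup_s\|\epsilon_j(s,\cdot)\|_{L^2(0,T)}\to0$. Indeed, for any choice of $s=s(j)$, every subsequence has a further subsequence along which $\tilde\nu^{s'}_t\to\nu^*_t$ for almost every $t$. Along it, $\epsilon_j(s,t)\to0$ for these $t$ by Lemma \ref{lem:response}, and dominated convergence applies.

Square these bounds and integrate against $e^{-2\omega s}ds$. By Fubini's theorem, the contribution of $\rho_2$ to $\|\rho\|_\omega$ is at most $(Ce^{-\omega L}+o(1))\|\eta\|_\omega$. Since $L$ is arbitrary, \eqref{eq:rho} follows.

Combining \eqref{eq:rho} with the first estimate of Lemma \ref{lem:linear} gives $\|\rho\|_\omega\le o(|x_j-\tilde x_j|)+CS_je^{-\omega S_j}$. The second estimate concludes, because $\int_0^\infty e^{-\lambda s}\chi^sds=\lambda^{-1}(1-e^{-\lambda S_j})(x_j-\tilde x_j)$.
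\end{proof}

\subsection{Convergence of the Jittered System}

\noindent\textbf{Proof of Theorem \ref{thm:avoid}.} \emph{Step 1.} By \eqref{eq:apriori} and Gronwall's lemma, the maps $x'\mapsto V_{x'}(\nu)$ with $\tau\Lambda(\nu)\le V(\nu^0)+1$ have a common Lipschitz constant $C_0$ on $\{|x'-x|\le1\}$. Choose $\varepsilon_*\le1$ with $2C_0\varepsilon_*\sum_nn^{-2}\le1$. By \eqref{eq:energy} and induction on $n$, we have $\tau\Lambda(\nu^s)\le V(\nu^0)+1$ for all $s$, and
\begin{equation}\label{eq:almost}
\Big|V(\nu^{s'})-V(\nu^s)+\tau\int_s^{s'}I^rdr\Big|\le2C_0\varepsilon n^{-2}\qquad\text{for }s_n\le s\le s'\le s_{n+1}.
\end{equation}
Hence the trajectories for all realizations of the jitter lie in one bounded set. Along each of them $V(\nu^s)$ converges, and
\begin{equation}\label{eq:diss}
\sum_n\mathcal D_n\le\frac{V(\nu^0)+1}\tau,\qquad\text{where }\mathcal D_n:=\int_{s_n}^{s_{n+1}}I^sds .
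\end{equation}
The quantity $\mathcal D_n=\mathcal D_n(\nu^{s_n},U_n)$ depends only on the state at the start of the epoch and on $U_n$, which is independent of that state.

\emph{Step 2.} Fix $\bar V>V^{\rm st}$. We claim that there is $c>0$ such that, for all large $n$ and every possible value $\nu$ of $\nu^{s_n}$ with $V(\nu)\ge\bar V$,
\begin{equation}\label{eq:claim}
\mathsf P\big(n\,\mathcal D_n(\nu,U_n)\ge c\big)\ge c .
\end{equation}
Otherwise there are $n_j\to\infty$, states $\nu_j$ with $V(\nu_j)\ge\bar V$, and subsets $\mathcal G_j$ of the unit ball with probability tending to $1$, on which $n_j\mathcal D_{n_j}(\nu_j,\cdot)\le1/j$.

For a jitter in $\mathcal G_j$, \eqref{eq:energy} and Cauchy--Schwarz show that the trajectory stays within distance $j^{-1/2}$ of $\nu_j$ during the whole epoch. At some time in the epoch we have $I\le1/j$, and at that time $V\ge\bar V-o(1)$ by \eqref{eq:almost}. By Lemma \ref{lem:compact}, a subsequence of $(\nu_j)$ converges to an equilibrium $\nu^*$ with $V(\nu^*)\ge\bar V$. This equilibrium is unstable.

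Let $\mathbf v$ and $\omega$ be given by Lemma \ref{lem:linear} for $\nu^*$. For large $j$, the set $\mathcal G_j$ contains points $U,\tilde U$ with $\mathbf v\cdot U\ge|\mathbf v|/2$ and $\mathbf v\cdot\tilde U\le0$. Lemma \ref{lem:escape} applies to the two corresponding trajectories, with $S_j=n_j$, and gives
\[
\tfrac12\varepsilon|\mathbf v|\,n_j^{-2}\le o(n_j^{-2})+Cn_je^{-\omega n_j}.
\]
This contradiction proves \eqref{eq:claim}.

\emph{Step 3.} By \eqref{eq:claim}, $\mathsf E\mathcal D_n\ge c^2n^{-1}\mathsf P(V(\nu^{s_n})\ge\bar V)$ for large $n$. Since $\sum_nn^{-1}=\infty$, \eqref{eq:diss} forces $\liminf_n\mathsf P(V(\nu^{s_n})\ge\bar V)=0$. By Fatou's lemma, $\lim_sV(\nu^s)\le\bar V$ almost surely. Let $\bar V$ decrease to $V^{\rm st}$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:main}.} Part (ii) follows from Theorems \ref{thm:stable}(ii) and \ref{thm:avoid}.

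In the setting of (i), a stable equilibrium has $\Lambda\le C$ and $R\le C\tau^2$. It also has $R\le C$, by \eqref{eq:apriori}. Hence $V\le C\tau$ for every $\tau>0$, and Theorem \ref{thm:avoid} gives $\lim_sV(\nu^s)\le C\tau$.

Take any sequence of times tending to infinity. By \eqref{eq:diss}, we can move each of them by at most $1$ so that $I\to0$ along the new times. By \eqref{eq:energy} and \eqref{eq:lip}, this changes the risk by $o(1)$. Lemma \ref{lem:compact} then shows that every limit point of $R(\nu^s)$ is the risk of an equilibrium with $V\le C\tau$, hence with $\Lambda\le C$. This equilibrium need not be stable. However, $T\ell\le\Lambda$ and Lemma \ref{lem:first} give $|p_0|\le C$, and then \eqref{eq:apriori} gives $|p_T|\le C$. So its risk is at most $C\tau^2$. These constants depend only on $(x,y,T,D,k)$. \qed

\subsection{Finite Networks}

\noindent\textbf{Proof of Corollary \ref{cor:finite}.} Choose an integer $S$ with $\mathsf P(R(\nu^S)\le\frac32C\tau^2)\ge1-\varrho/2$, and fix the jitter. By dominated convergence, it suffices to show that the training error of the network converges in probability to $R(\nu^S)$ along any sequence with $\sL\to\infty$ and $\delta\to0$. Below, $O_P(1)$ and $o_P(1)$ denote random variables that do not depend on the step or the layer.

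Let $t_l=lT/\sL$. Let $\Theta^{l,j}$ solve the equation of layer $t_l$ in \eqref{eq:MFL}, with initial value $a_0^{l,j}$ and Brownian motion $W^{l,j}$. These processes are independent. Let $\Delta_i$ be the largest distance, over $l$, between $(X_l,p_{l+1})$ at step $i$ and $\zeta^{i\delta}_{t_l}$. Put $E_i=\delta\sum_{i'<i}\Delta_{i'}$, and consider steps $i\le S/\delta$ such that $\Delta_{i'}\le1$ for all $i'<i$.

For bounded $\zeta,\zeta'$, the values of the drift at $(a,\zeta)$ and $(a',\zeta')$ differ by at most
\[
C(1+|\beta'|)|a-a'|+C(1+|a'|)^2|\zeta-\zeta'| .
\]
Gronwall's lemma, applied to each neuron, gives
\[
|a^{l,j}_i-\Theta^{l,j,i\delta}|\le Y^{l,j}(E_i+\epsilon^{l,j}),\qquad Y^{l,j}:=C\sup_{s\le S}(1+|\Theta^{l,j,s}|)^2\,\sup_{s\le S}e^{C|\beta^{l,j,s}|}.
\]
Here $\beta^{l,j}$ is the first component of $\Theta^{l,j}$, and $\epsilon^{l,j}$ is the integral over $[0,S]$ of the error made by freezing the drift of $\Theta^{l,j}$ on each step. The process $\beta^{l,j}$ is an Ornstein--Uhlenbeck process plus a bounded term, so $Y^{l,j}$ has uniformly bounded moments of all orders. Also $\epsilon^{l,j}\to0$ in every $L^r$, uniformly in $(l,j)$. Therefore the averages over $(l,j)$ of the powers of $|a_i^{l,j}|$ are $O_P(1)$. The average of $|\nabla_\zeta\Psi(a^{l,j}_i,\zeta^{i\delta}_{t_l})-\nabla_\zeta\Psi(\Theta^{l,j,i\delta},\zeta^{i\delta}_{t_l})|$ is at most $O_P(1)E_i+o_P(1)$.

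Next we have
\[
\sup_{s\le S}\max_{l'\le\sL}\Big|\frac T{\sL\sM}\sum_{l<l'}\sum_j\nabla_\zeta\Psi(\Theta^{l,j,s},\zeta^s_{t_l})-\int_0^{t_{l'}}\!\!\int\nabla_\zeta\Psi(a,\zeta^s_t)\,d\nu^s_t\,dt\Big|=o_P(1).
\]
For fixed $s$, this follows from Doob's inequality and the continuity of the inner integral in $t$, which holds by Lemma \ref{lem:single}(ii) since $\nu^0_t\equiv\gamma$. It is uniform in $s$ because, within each epoch, the expected moduli of continuity of the summands tend to zero uniformly in $(l,j)$.

Gronwall's lemma in $l$, first for $X$ and then for $p$, now gives $\Delta_i\le O_P(1)E_i+o_P(1)$. Gronwall's lemma in $i$ gives $\max_i\Delta_i=o_P(1)$, which also removes the restriction $\Delta_{i'}\le1$. The same estimates for the forward pass from the true inputs at the last step give the convergence of the training error. \qed

\end{document}
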